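\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Deletion Robust Submodular Maximization over Matroids\\ at a Small Price}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In deletion robust submodular maximization, a dataset must be reduced to a small summary that still contains a good independent set of a rank-$k$ matroid after an oblivious adversary removes $d$ elements. We give polynomial-time algorithms whose summaries have the optimal size $O(k+d)$ for every fixed precision $\eps$. In the centralized setting we obtain a $(2.429+O(\eps))$-approximation for non-monotone objectives with summary size $O(\frac{k+d}{\eps})$. This improves the factor $4.597$ of D\"utting et al., which becomes $4.155$ with the best offline routine now available. For monotone objectives we improve $3.582$ to $2$. In the streaming setting we obtain $3.263+O(\eps)$ for non-monotone and $3.147+O(\eps)$ for monotone objectives, with memory $O(\frac k\eps\log\frac1\eps+\frac d\eps)$. The non-monotone streaming result is new even without deletions, where the best factor was $5.205$ and a lower bound of $3.139$ is known.
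\end{abstract}

\section{Introduction}

Many selection tasks, such as data summarization and recommendation, ask for a set that maximizes a submodular function $f$ among the independent sets of a matroid. The problem is NP-hard, and constant-factor approximations are known both offline and on a stream \citep{CCPV11,BF24,CK15,FLNSZ22}. These algorithms assume that the elements they keep will remain available. The assumption fails when users withdraw their data or items leave a catalogue, and by then the rest of the dataset may be gone. We show that protection against such deletions costs little in the approximation factor, even with summaries of optimal size.

\subsection{The Deletion Robust Approach}

We work in the two-phase model of \citet{MBNTC17} and \citet{KZK18}. Given a bound $d$, the algorithm first reduces the ground set $V$ to a summary $W$. It then learns a set $D$ of at most $d$ deleted elements, chosen without knowledge of its random bits, and returns an independent subset of $W\setminus D$. The benchmark is the best independent subset of $V\setminus D$. For matroids of rank $k$, any constant factor requires summaries of size $\Omega(k+d)$ \citep{DFLNZ22}.

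\citet{DFLNZ25} gave the first algorithms for non-monotone objectives with summaries of size $\tilde O(k+d)$. Their main theorem turns an offline $\beta$-approximation into a centralized deletion robust $(2+\beta+O(\eps))$-approximation. This gave $4.597$ in their 2022 preprint and $4.494$ in the journal version, and it gives $4.155$ with the recent $2.155$-approximation of \citet{AD26}. Their streaming factor for the same three routines is $9.435$, $9.294$ and $8.83$. Since $\beta\ge 17/8$ in polynomial time \citep{FK26}, no offline routine can bring $2+\beta$ below $4.125$.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
Reference & Objective & Model & Factor & Summary size\\
\midrule
\citet{DFLNZ25} & Non-monotone & Centralized & $4.155^{*}$ & $O(\frac{k+d}{\eps^2}\log\frac k\eps)$\\
Corollary~\ref{cor:cent} & Non-monotone & Centralized & $\mathbf{2.429}$ & $O(\frac{k+d}{\eps})$\\
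\citet{DFLNZ22} & Monotone & Centralized & $3.582$ & $O(k+\frac{d}{\eps^2}\log\frac k\eps)$\\
Corollary~\ref{cor:cent-mon} & Monotone & Centralized & $\mathbf{2}$ & $O(\frac{k+d}{\eps})$\\
\midrule
\citet{MKK17} & Non-monotone & Streaming & $5.205^{\dagger}$ & $\tilde O(kd)$\\
\citet{DFLNZ25} & Non-monotone & Streaming & $8.83^{*}$ & $O(k+\frac{d}{\eps^2}\log\frac k\eps)$\\
Theorem~\ref{thm:stream} & Non-monotone & Streaming & $\mathbf{3.263}$ & $O(\frac k\eps\log\frac1\eps+\frac d\eps)$\\
\citet{MKK17} & Monotone & Streaming & $3.147^{\dagger}$ & $\tilde O(kd)$\\
\citet{ZTG22} & Monotone & Streaming & $4$ & $O(k+\frac d\eps)$\\
Corollary~\ref{cor:stream-mon} & Monotone & Streaming & $\mathbf{3.147}$ & $O(\frac k\eps\log\frac1\eps+\frac d\eps)$\\
\bottomrule
\end{tabular}
\caption{Polynomial-time deletion robust algorithms for general matroids, with additive $O(\eps)$ terms omitted. Entries marked $*$ use the offline routine of \citet{AD26}. Entries marked $\dagger$ use the streaming routines of \citet{FLNSZ22}.}
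\label{tab:results}
\end{table}

\subsection{Our Results}

Our main result is a centralized $(2.429+O(\eps))$-approximation for non-monotone objectives with summary size $O(\frac{k+d}{\eps})$. The gap to the best known offline factor thus falls from $2$ to less than $0.28$, and the factor $\log k$ disappears from the summary size. For monotone objectives we obtain $2+O(\eps)$. With summaries of size $\tilde O(k+d)$, this factor was previously known only for cardinality constraints \citep{KZK18}.

In the streaming setting we obtain $3.263+O(\eps)$ for non-monotone objectives and $3.147+O(\eps)$ for monotone ones. The second factor equals the best one known without deletions. The first improves on $5.205$ \citep{FLNSZ22}, which to our knowledge was the best factor even for $d=0$. Both are close to optimal: no single-pass algorithm with $k\operatorname{polylog}|V|$ bits of memory achieves a factor below $3.139$, even for monotone objectives and $d=0$ \citep{HMM26}.

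Table~\ref{tab:results} gives the comparison. Our space bounds are optimal for fixed $\eps$. However, their term in $k$ grows with $1/\eps$, which is not the case for several earlier algorithms.

\subsection{Our Techniques}

Phase I builds about $1/\eps$ disjoint independent sets and gives each of their elements a mass of at most $\eps$. Marginal values are measured against the resulting fractional vector. Its coordinates are small, so it cannot destroy much of the value of the optimum, even if $f$ is not monotone. By matroid exchange, each of the sets splits into two parts. The first part pays for the optimal elements that were discarded, and it is independent \emph{together with} the optimal elements that were stored. The second part competes with the stored optimal elements for room.

The factor $2+\beta$ arises from charging three terms to the output separately. We instead look for one solution made of the first part, a fraction of the second part, and an approximation of the stored optimal elements. The difficulty is that the split depends on the unknown optimum. Phase II therefore searches for the split and for the stored optimal elements at the same time. A comparison inequality bounds the shortfall of any trial point by a linear function, so online gradient ascent suffices for this search.

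Robustness then requires only that the deleted elements carry a small share of the weight collected in Phase I. In the centralized setting we repeat the construction $O(d/\eps)$ times, set aside the elements that have been used heavily, and keep one run at random. On a stream we sample from a buffer.

\subsection{Related Work}

The closest work is that of \citet{DFLNZ22,DFLNZ25}. Like them and \citet{KZK18}, we set aside the $d$ most valuable elements. \citet{MKK17} obtain robustness by chaining $d+1$ copies of a streaming algorithm. \citet{FNSZ23} derive robust summaries of size $O(kd)$ for cardinality constraints from two-player protocols. \citet{ZTG22} introduced the buffer with sampling probabilities inversely proportional to marginal value, and our streaming algorithm uses this idea directly.

Our streaming algorithm also builds on the swapping rule of \citet{CK15} and on the fractional algorithm of \citet{FLNSZ22}. The geometric thresholds, the choice of masses and the constant $3.147$ come from the latter paper; see also \citet{CHJKT17}. Handling non-monotonicity by small masses followed by offline post-processing is due to \citet{AEFNS20}, for cardinality constraints. Mixtures of greedy prefixes are used by \citet{FZT26} to guard against unknown future elements, for monotone objectives under a cardinality constraint.

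Reductions to online linear optimization through comparison inequalities were formalized by \citet{PA24}. They were developed for non-monotone objectives over down-closed sets by \citet{AL26a,AL26b} and \citet{AD26}. Lemma~\ref{lem:compare} is an inequality of this kind, and we do not claim it as new. Its first part follows the hybrid argument for double greedy \citep{BFNS15}, and its second part is the non-oblivious gradient of \citet{FW14} and \citet{ZDCHY22}. We prove it because we need a free scale parameter and the exact coefficient of the value of the empty set. That a linear term can be carried through submodular maximization without loss goes back to \citet{SVW17}.

\section{Problem formulation and preliminary results}

The objective $f:2^V\to\mathbb{R}_{\ge0}$ is submodular and satisfies $f(\emptyset)=0$. It is monotone only where we say so. The matroid $\cM\subseteq 2^V$ has rank $k\ge 1$, and $\cP$ is the convex hull of $\{\one_S : S\in\cM\}$. Both $f$ and $\cM$ are given by oracles, and arithmetic operations have unit cost. Loops can be discarded on sight, so we assume there are none. For vectors, $\vee$, $\wedge$ and $(\cdot)^+$ denote the coordinatewise maximum, minimum and positive part. We write $(y\oplus u)_e=y_e+u_e-y_eu_e$ and $w(S)=\sum_{e\in S}w(e)$.

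For $x\in[0,1]^V$, let $R(x)$ contain each element $e$ independently with probability $x_e$. The multilinear extension of $f$ is $F(x)=\E{f(R(x))}$. The derivative $\partial_eF(x)$ does not depend on $x_e$ and is non-increasing in $x$, so $F$ is concave along non-negative directions \citep{CCPV11}. It follows that
\begin{equation}\label{eq:jensen}
F\Big(\frac1m\sum_{j=1}^m y^j\Big)\ge\frac1m\sum_{j=1}^mF(y^j)\qquad\text{whenever } y^1\le\dots\le y^m .
\end{equation}
This is an induction on $m$, since the average of $y^1,\dots,y^{m-1}$ is at most $y^m$.

\subsection{The Deletion Robust Model}

Phase I receives $V$ and $d\le|V|$. It outputs a summary $W\subseteq V$, which in our algorithms comes with three numbers per element. Phase II receives this output and a set $D$ with $|D|\le d$, and returns an independent set $S\subseteq W\setminus D$. In the streaming setting, Phase I reads $V$ once in an arbitrary order, and its memory is the largest number of elements it holds at one time.

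Throughout, we fix $D$, an optimal independent subset $O$ of $V\setminus D$, and a precision $\eps\in(0,1/50]$. We put $\opt=f(O)$ and $m=\lceil1/\eps\rceil$. An algorithm is an $\alpha$-approximation if $\opt\le\alpha\,\E{f(S)}$ for every such $D$. The stored and the discarded parts of the optimum are
\[
O_1=O\cap W,\qquad O_2=O\setminus W .
\]

\subsection{Preliminary Results}

We cite two known facts. The first is Lemma 2.2 of \citet{BFNS14}, applied to $f(O\cup\cdot)$. The second is pipage rounding \citep{CCPV11,V13}.

\begin{lemma}[Sampling]\label{lem:sampling}
If $y\in[0,p]^V$ with $p\le 1$, then $F(y\vee\one_O)\ge(1-p)f(O)$.
\end{lemma}

\begin{lemma}[Rounding]\label{lem:round}
Given $y\in\cP$, one can compute in polynomial time a random independent subset $S$ of the support of $y$ with $\E{f(S)}\ge F(y)$. In particular, $F(y)\le\opt$ if $y\in\cP$ vanishes on $D$.
\end{lemma}

The next lemma produces the split described in the introduction.

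\begin{lemma}[Exchange]\label{lem:exchange}
Let $A\in\cM$ have positive weights $\tau$, and let $u:O_2\to\mathbb{R}_{\ge0}$. Suppose that each $o\in O_2$ with $u(o)>0$ is spanned by $\{c\in A:\tau(c)\ge u(o)\}$. Then there is a set $P\subseteq A\setminus O_1$ with $P\cup O_1\in\cM$ and $\tau(P)\ge u(O_2)$.
\end{lemma}
\begin{proof}
Scan $A\setminus O_1$ by decreasing weight, and add an element to $P$ whenever $P\cup O_1$ stays independent. For $t>0$, let $P_t$ and $A_t$ consist of the elements of $P$ and $A$ of weight at least $t$. The set $O_1\cup P_t$ spans $O_1\cup A_t$. Hence it spans the independent set $O_1\cup\{o\in O_2:u(o)\ge t\}$, and $|P_t|\ge|\{o\in O_2:u(o)\ge t\}|$. Integrate over $t$.
\end{proof}

Phase II rests on the following two lemmas. In the first, it is essential that $h$ and $v$ do not depend on $o$.

\begin{lemma}[Comparison]\label{lem:compare}
Let $G$ be the multilinear extension of a non-negative submodular function on $n$ elements, not necessarily normalized. Let $r\in(0,1]$ and $z\in[0,1]^n$. There are vectors $h=h(z)$ and $v=v(G,z)$ such that
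\begin{equation}\label{eq:compare}
\kappa\, G(h)\ \ge\ G(o)+\frac1r\,G(0)-\ip{v}{o-z}\qquad\text{for all } o\in\{0,1\}^n,
\end{equation}
where
\begin{itemize}
\item[(a)] in general, $\kappa=1+\frac1r+\frac r4$ and $h_i=\frac{rz_i}{1+rz_i}$;
\item[(b)] if $G$ is monotone, we may instead take $\kappa=1+\frac1r$ and $h=\ln(1+r)\,z$.
\end{itemize}
In both cases $v_i$ is the expectation of $\partial_iG$ at a random point that can be sampled given $z$.
\end{lemma}
\begin{proof}
(a) Order the coordinates so that $c_i=z_i(1-z_i)$ is non-decreasing. For $0\le i\le n$, let $L^i$, $M^i$ and $U^i$ agree with $h$ on the first $i$ coordinates, and with $0$, $o$ and $\one$ respectively on the others. Put
\[
a_i=\partial_iG(L^i),\qquad b_i=\partial_iG(U^i),\qquad v_i=(1-h_i)a_i+h_ib_i .
\]
Since $L^i\le M^i\le U^i$, we have $b_i\le\partial_iG(M^i)\le a_i$. Therefore
\begin{align*}
G(M^{i-1})-G(M^i)&=(o_i-h_i)\,\partial_iG(M^i)\ \le\ o_i(1-h_i)a_i-(1-o_i)h_ib_i\\
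&=z_i(1-h_i)a_i-(1-z_i)h_ib_i+v_i(o_i-z_i).
\end{align*}
The identity $h_i=rz_i(1-h_i)$ and multilinearity give
\[
z_i(1-h_i)a_i=\frac{G(L^i)-G(L^{i-1})}{r},\qquad
-(1-z_i)h_ib_i=rc_i\big(G(U^i)-G(U^{i-1})\big).
\]
With $c_0=0$, summation by parts and $G\ge0$ give
\[
\sum_{i=1}^n c_i\big(G(U^i)-G(U^{i-1})\big)=c_nG(h)-\sum_{i=1}^n(c_i-c_{i-1})G(U^{i-1})\le\frac{G(h)}4 .
\]
Summing over $i$ we get $G(o)-G(h)\le\frac1r(G(h)-G(0))+\frac r4G(h)+\ip v{o-z}$, which is \eqref{eq:compare}.

(b) Let $\sigma=\ln(1+r)$ and $v=\frac1r\int_0^\sigma e^t\,\nabla G(tz)\,dt$, and note that $\frac1r\int_0^\sigma e^t\,dt=1$. Monotonicity and concavity along non-negative directions give $\ip{\nabla G(tz)}{o}\ge G(tz\vee o)-G(tz)\ge G(o)-G(tz)$. Hence
\[
\frac{d}{dt}\big[e^tG(tz)\big]\ge e^t\big(G(o)-\ip{\nabla G(tz)}{o-z}\big).
\]
Integrate over $[0,\sigma]$ and divide by $r$.
\end{proof}

The second is the regret bound of \citet{Z03}, with inexact projections.

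\begin{lemma}[Gradient ascent]\label{lem:oga}
Let $\cK$ be a compact convex set of diameter at most $\rho$, let $g_1,\dots,g_N$ have norm at most $\gamma$, and put $\eta=\rho/(\gamma\sqrt N)$. Let $u_1\in\cK$, and let each $u_{t+1}\in\cK$ be within distance $\rho/N$ of the projection of $u_t+\eta g_t$ onto $\cK$. Then $\frac1N\sum_{t}\ip{g_t}{u-u_t}\le2\rho\gamma/\sqrt N$ for all $u\in\cK$.
\end{lemma}
\begin{proof}
We have $\|u_{t+1}-u\|^2\le\|u_t+\eta g_t-u\|^2+2\rho^2/N$. Expanding and summing over $t$ gives $2\eta\sum_t\ip{g_t}{u-u_t}\le\rho^2+N\eta^2\gamma^2+2\rho^2=4\rho^2$.
\end{proof}

We end with two features shared by our two versions of Phase I.

\paragraph{Estimates.} Both versions set aside a set $V_d$ of $d$ elements of largest singleton value and work with the others. Each of the others has $f(\{e\})\le\opt$, since $d+1$ elements are at least as valuable and one of them survives. Derivatives $\partial_eF(x)$ are needed only when $x_e=0$ and $x$ has at most $mk$ non-zero coordinates. A sample $f(R(x)\cup\{e\})-f(R(x))$ then has absolute value at most $(mk+1)\opt$. The $i$-th estimate made during Phase I is the average of $\lceil(2i^2(mk+1)/\eps)^2\rceil$ fresh samples, so its expected absolute error is at most $\eps\,\opt/(2i^2)$. Let $\xi_e$ be the total absolute error of all estimates made for $e$, and let $\xi=\sum_e\xi_e$. Then
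\begin{equation}\label{eq:xi}
\E{\xi}\le\eps\,\opt .
\end{equation}
By submodularity, no estimate for $e$ exceeds $f(\{e\})$.

\paragraph{Weights.} Both versions maintain a vector $x\in[0,\delta]^V$, for some $\delta\le\eps$, which starts at $0$ and changes in two ways. An \emph{insertion} raises the coordinate of an element $c$, never inserted before, to a positive \emph{mass}. Its \emph{weight} $w(c)>0$ is the estimate of $\partial_cF(x)$ made just before the insertion. An \emph{eviction} resets a coordinate to $0$. Elements that are never inserted have weight $0$.

\begin{lemma}[Weights]\label{lem:weights}
Let $x$ be the final vector. For any $i$, let $a$ be the vector of masses of the first $i$ inserted elements, whether or not they were later evicted.
\begin{itemize}
\item[(i)] If $0\le y\le x$, then $F(y)\ge\ip wy-\xi$.
\item[(ii)] If $y\in[0,2\delta]^V$, then
$F(y\vee\one_{O_1})\ge(1-2\eps)\opt-\ip w{(a-y)^+}-\sum_{o\in O_2}(\partial_oF(a))^+-\xi$.
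\end{itemize}
\end{lemma}
\begin{proof}
Let $x^{(c)}$ be the vector at which the weight of $c$ was estimated.

(i) Go from $0$ to $y$ by raising the coordinates in order of insertion. Just before $c$ is raised, the current vector is at most $x^{(c)}$, because its support consists of earlier elements that are never evicted. So this step gains at least $y_c(w(c)-\xi_c)$.

(ii) Go from $y\vee\one_{O_1}$ to $y\vee a\vee\one_{O_1}$ in the same order. When $c$ is raised, the current vector is at least $x^{(c)}$, so the step gains at most $(a_c-y_c)^+(w(c)+\xi_c)$. Then raise each $o\in O_2$ to $1$, which gains at most $(\partial_oF(a))^+$. We end at $y\vee a\vee\one_O$, whose value is at least $(1-2\delta)\opt$ by Lemma~\ref{lem:sampling}.
\end{proof}

\section{Centralized Algorithm}\label{sec:cent}

Phase I is given in Algorithm~\ref{alg:cent}. One run builds disjoint independent sets $A_1,\dots,A_m$ greedily, inserting each chosen element with mass $\delta$. There are no evictions. After the run, one unit of load is divided among the chosen elements in proportion to their weights. An element whose load reaches $1$ moves to a reservoir $B$, which later runs store but do not choose from. Only one run is kept.

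\begin{algorithm}[ht]
\caption{Centralized Phase I}\label{alg:cent}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $\eps$, $d$, and a parameter $r\le1$
\STATE $\delta\gets r/m$, \ $T\gets\lfloor2d/\eps\rfloor+1$, \ $\load\gets0$, \ $V_d\gets$ the $d$ elements of largest value
\FOR{$t=1,\dots,T$}
  \STATE $B\gets V_d\cup\{e:\load(e)\ge1\}$, \ $C\gets\emptyset$, \ $x\gets0$, \ $w\gets0$
  \FOR{$j=1,\dots,m$}
    \STATE $A_j\gets\emptyset$
    \LOOP
      \STATE Estimate $\partial_eF(x)$ by $\hat w(e)$ for every \emph{candidate}: every $e\notin B\cup C$ with $A_j\cup\{e\}\in\cM$
      \STATE \textbf{if} no candidate has $\hat w(e)>0$ \textbf{then} leave the loop
      \STATE Add a candidate $c$ maximizing $\hat w$ to $A_j$ and to $C$; set $w(c)\gets\hat w(c)$ and $x_c\gets\delta$
    \ENDLOOP
    \STATE $x^j\gets x$
  \ENDFOR
  \STATE Increase $\load(c)$ by $w(c)/w(C)$ for every $c\in C$
  \STATE Record $W=B\cup C$, $w$, $x$ and $\bar x=\frac1m\sum_jx^j$
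\ENDFOR
\RETURN the record $(W,w,x,\bar x)$ of a uniformly random run
\end{algorithmic}
\end{algorithm}

Phase II, given in Algorithm~\ref{alg:two}, is also used in the streaming setting. It has parameters $r\in[1/3,1]$ and $s>0$, and it uses one of the two cases of Lemma~\ref{lem:compare}, which fixes $\kappa$, $h$ and $v$. We require $s\ge r$ in case (a) and $s\ge\ln(1+r)$ in case (b), so that $h(z)\le sz$. The algorithm searches over pairs $(y,z)$, where $y$ is the portion of $x$ that is kept and $z$ is a guess for $\one_{O_1}$. With $W'=W\setminus D$, and vectors on $W'$ extended by zeros, define
\[
\cK=\big\{(y,z)\in[0,1]^{W'}\times[0,1]^{W'}:\ y\le x,\ \ y+sz\in\cP\big\},
\qquad
\ell(y)=\frac1r\ip wy+\ip w{y\wedge\bar x}.
\]
The function $\ell$ is concave. It is the credit that the analysis gives for keeping $y$.

\begin{algorithm}[ht]
\caption{Phase II}\label{alg:two}
\begin{algorithmic}[1]
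\STATE \textbf{Input:} $(W,w,x,\bar x)$, the deleted set $D$, and $\eps,r,s$
\STATE $n\gets|W'|$, \ $\Lambda\gets\max_{e\in W'}f(\{e\})$; \textbf{if} $n=0$ or $\Lambda=0$ \textbf{then return} $\emptyset$
\STATE $N\gets\lceil(16n^2/\eps)^2\rceil$, \ $\eta\gets1/(4n\Lambda\sqrt N)$, \ $(y_1,z_1)\gets(0,0)$
\FOR{$t=1,\dots,N$}
  \STATE Let $G_t(u)=F(y_t\oplus u)$ for $u\in[0,1]^{W'}$
  \STATE $g_t\gets$ (a supergradient of $\ell$ at $y_t$, \ an unbiased estimate of $v(G_t,z_t)$)
  \STATE $(y_{t+1},z_{t+1})\gets$ a point of $\cK$ within $\sqrt{2n}/N$ of the projection of $(y_t,z_t)+\eta g_t$ onto $\cK$
\ENDFOR
\RETURN the rounding $S$ of $y_t\oplus h(z_t)$, for a uniformly random $t\le N$
\end{algorithmic}
\end{algorithm}

The function $G_t$ is the multilinear extension of $X\mapsto\E{f(R(y_t)\cup X)}$. This set function is non-negative and submodular, and it is monotone if $f$ is. Each coordinate of $v(G_t,z_t)$ is therefore the expectation of a difference of two values of $f$ on subsets of $W'$. We estimate it by one sample, which has absolute value at most $n\Lambda$. The polytope $\cK$ has a polynomial-time separation oracle \citep{C84}, so the projections can be computed to the stated accuracy in polynomial time \citep{GLS88}. Finally, $y_t\oplus h(z_t)\le y_t+sz_t$, so the rounded point lies in $\cP$.

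\begin{lemma}\label{lem:two}
Fix the output of Phase I. Suppose that a number $\mu$ and a vector $y^\circ$ satisfy
\begin{gather}
F(y\vee\one_{O_1})+\tfrac1rF(y)\ge\mu+\ell(y)\quad\text{for all }0\le y\le x,\label{eq:cond1}\\
0\le y^\circ\le x\quad\text{and}\quad y^\circ+s\one_{O_1}\in\cP.\label{eq:cond2}
\end{gather}
Then the output of Algorithm~\ref{alg:two} satisfies
\[
\kappa\,\E{f(S)}\ge\mu+\ell(y^\circ)-\Big(1+\frac1r\Big)\sum_{e\in D}w(e)x_e-\eps\,\opt .
\]
\end{lemma}
\begin{proof}
Let $y^*$ be $y^\circ$ with its coordinates in $D$ set to zero. Then $u^*=(y^*,\one_{O_1})$ lies in $\cK$, and $\ell(y^*)\ge\ell(y^\circ)-(1+\frac1r)\sum_{e\in D}w(e)x_e$. It remains to show that $\kappa\,\E{f(S)}\ge\mu+\ell(y^*)-\eps\,\opt$. If $n=0$ or $\Lambda=0$, then $f$ vanishes on all subsets of $W'$, and \eqref{eq:cond1} gives $\mu+\ell(y^*)\le0$.

Otherwise, write $u_t=(y_t,z_t)$, and let $\bar g_t$ be the expectation of $g_t$ given the earlier iterations. We have $G_t(\one_{O_1})=F(y_t\vee\one_{O_1})$ and $G_t(0)=F(y_t)$. Lemma~\ref{lem:compare}, condition \eqref{eq:cond1} and the concavity of $\ell$ give
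\begin{align*}
\kappa F(y_t\oplus h(z_t))&\ge\mu+\ell(y_t)-\ip{v(G_t,z_t)}{\one_{O_1}-z_t}\\
&\ge\mu+\ell(y^*)-\ip{\bar g_t}{u^*-u_t}.
\end{align*}
The slopes of $\ell$ in a coordinate $e\in W'$ lie between $0$ and $(1+\frac1r)w(e)\le4\Lambda$. So all entries of $g_t$ have absolute value at most $4n\Lambda$. Lemma~\ref{lem:oga}, with $\rho=\sqrt{2n}$ and $\gamma=4n\Lambda\rho$, yields
\[
\frac1N\sum_t\E{\ip{\bar g_t}{u^*-u_t}}=\frac1N\sum_t\E{\ip{g_t}{u^*-u_t}}\le\frac{16n^2\Lambda}{\sqrt N}\le\eps\Lambda\le\eps\,\opt .
\]
Average the previous inequality over $t$ and apply Lemma~\ref{lem:round}.
\end{proof}

\begin{theorem}\label{thm:cent}
Let $r\in[1/2,1]$ and $s$ be parameters of Phase II with
\begin{equation}\label{eq:budget}
s+\frac{r^2}{2(1+r)}\le1 .
\end{equation}
Then Algorithms~\ref{alg:cent} and~\ref{alg:two} run in polynomial time, use a summary of size $O(\frac{k+d}\eps)$, and return an independent set $S\subseteq W\setminus D$ with $\kappa\,\E{f(S)}\ge(1-21\eps)\opt$.
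\end{theorem}
\begin{proof}
The total load is at most $T$, so $|B|\le d+T$. Also $|C|\le mk$, which gives the summary size. Phase I makes at most $Tm(k+1)|V|$ estimates, so it takes polynomial time.

All notation below refers to the returned run. Put
\[
\Phi=\delta\,w(C),\qquad\Phi_D=\delta\,w(C\cap D),\qquad\pi=\Phi_D/\Phi,
\]
with $\pi=0$ if $C$ is empty. The load of an element grows by at most $1$ per run and stops growing once it reaches $1$. Hence the final load of $D$ is at most $2d$. This load is the sum of the values of $\pi$ over all $T$ runs, so
\begin{equation}\label{eq:pi}
\E{\pi}\le2d/T\le\eps .
\end{equation}
Moreover $x=\delta\sum_j\one_{A_j}\in\cP$. Lemmas~\ref{lem:weights}(i) and~\ref{lem:round}, applied to the restriction of $x$ to $V\setminus D$, give
\begin{equation}\label{eq:phi}
\Phi-\Phi_D\le\opt+\xi .
\end{equation}

Next we split the sets $A_j$. Fix $j$, and for $o\in O_2$ let $u(o)=(\partial_oF(x^j)-\xi_o)^+$. Suppose $u(o)>0$. While $A_j$ is being built, the current vector is at most $x^j$. So whenever $o$ is a candidate, its estimate is at least $u(o)$, and an element of weight at least $u(o)$ is added. The loop can therefore end only after $o$ has ceased to be a candidate. As $o\notin B\cup C$, at that moment $o$ is spanned by elements of $A_j$ of weight at least $u(o)$. Lemma~\ref{lem:exchange} now gives a set $P_j\subseteq A_j\setminus O_1$ with
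\begin{equation}\label{eq:split}
P_j\cup O_1\in\cM\qquad\text{and}\qquad\sum_{o\in O_2}(\partial_oF(x^j))^+\le w(P_j)+\xi .
\end{equation}
Let $Q_j=A_j\setminus P_j$ and $P=\bigcup_jP_j$. The next two lemmas verify the conditions of Lemma~\ref{lem:two}.

\begin{lemma}\label{lem:mu}
Condition \eqref{eq:cond1} holds with $\mu=(1-2\eps)\opt-\ip w{\bar x}-w(P)/m-4\xi$.
\end{lemma}
\begin{proof}
Let $0\le y\le x$. Define vectors $y^1,\dots,y^m$, supported on $C$, by
\[
y^j_e=\frac{\min\{y_e,\bar x_e\}}{\bar x_e}\,x^j_e+(y_e-\bar x_e)^+ .
\]
They satisfy $y^1\le\dots\le y^m\le2\delta\one$, and their average is $y$. Also $(x^j_e-y^j_e)^+=x^j_e(1-y_e/\bar x_e)^+$ for $e\in C$, so the vectors $(x^j-y^j)^+$ have average $\bar x-(y\wedge\bar x)$. Apply \eqref{eq:jensen} to the chain $y^j\vee\one_{O_1}$. Then apply Lemma~\ref{lem:weights}(ii) to $y^j$ with $a=x^j$, and use \eqref{eq:split}. This gives
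\[
F(y\vee\one_{O_1})\ge\frac1m\sum_jF(y^j\vee\one_{O_1})\ge(1-2\eps)\opt-\ip w{\bar x}+\ip w{y\wedge\bar x}-\frac{w(P)}m-2\xi .
\]
To finish, add $\frac1rF(y)\ge\frac1r\ip wy-2\xi$, which follows from Lemma~\ref{lem:weights}(i) and $r\ge1/2$.
\end{proof}

\begin{lemma}\label{lem:witness}
There is a vector $y^\circ$ satisfying \eqref{eq:cond2} with $\ell(y^\circ)\ge\ip w{\bar x}+w(P)/m-\eps\Phi$.
\end{lemma}
\begin{proof}
Let $\lambda_j=\frac r{1+r}\cdot\frac{m-j}m\cdot\delta$. Set $y^\circ_e=\delta$ for $e\in P_j$, set $y^\circ_e=\lambda_j$ for $e\in Q_j$, and set $y^\circ_e=0$ outside $C$. We have $\lambda_j\le\delta\le1/m$, and $\sum_j\lambda_j\le\frac{r^2}{2(1+r)}\le1-s$ by \eqref{eq:budget}. Since $P_j$ and $O_1$ are disjoint,
\[
y^\circ+s\one_{O_1}\ \le\ \sum_j\lambda_j\one_{A_j}+\sum_j\Big(\frac1m-\lambda_j\Big)\one_{P_j\cup O_1}.
\]
The right side is a convex combination of independent sets, so \eqref{eq:cond2} holds.

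For $e\in A_j$ we have $\bar x_e=\frac{m-j+1}m\delta$. An element $e\in P_j$ contributes $w(e)(\delta/r+\bar x_e)=w(e)(1/m+\bar x_e)$ to $\ell(y^\circ)$. An element $e\in Q_j$ has $\lambda_j\le\bar x_e$ and contributes $w(e)(1+\frac1r)\lambda_j=w(e)(\bar x_e-\delta/m)$. Sum these contributions and use $\delta\,w(C)/m\le\eps\Phi$.
\end{proof}

When we substitute the two lemmas into Lemma~\ref{lem:two}, the terms $\ip w{\bar x}$ and $w(P)/m$ cancel. By \eqref{eq:phi} we have $\eps\Phi\le\eps\,\opt+\xi+\Phi_D$, and so
\[
\kappa\,\E{f(S)\mid\text{Phase I}}\ge(1-3\eps)\opt-\eps\Phi-3\Phi_D-4\xi\ge(1-4\eps)\opt-4\Phi_D-5\xi .
\]
If $\pi\le1/2$, then $\Phi_D\le2\pi(\Phi-\Phi_D)\le2\pi\,\opt+\xi$, which gives
\[
\kappa\,\E{f(S)\mid\text{Phase I}}\ge(1-4\eps-8\pi)\opt-9\xi .
\]
This inequality also holds if $\pi>1/2$, because its right side is then at most $0$. Take expectations and use \eqref{eq:xi} and \eqref{eq:pi}.
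\end{proof}

It remains to choose the parameters.

\begin{corollary}\label{cor:cent}
Deletion robust non-monotone submodular maximization over a matroid has a polynomial-time $(2.429+O(\eps))$-approximation with summary size $O(\frac{k+d}\eps)$.
\end{corollary}
\begin{proof}
Use case (a) with $s=r$. Then \eqref{eq:budget} is equivalent to $3r^2\le2$. This holds for $r=0.8164$, where $\kappa=1+\frac1r+\frac r4<2.429$.
\end{proof}

\begin{corollary}\label{cor:cent-mon}
For monotone objectives there is a polynomial-time $(2+O(\eps))$-approximation with summary size $O(\frac{k+d}\eps)$.
\end{corollary}
\begin{proof}
Use case (b) with $r=1$ and $s=3/4>\ln2$. Then \eqref{eq:budget} holds and $\kappa=2$.
\end{proof}

\section{Streaming Setting}\label{sec:stream}

On a stream the sets $A_1,\dots,A_m$ cannot be built one after another, so we maintain them in parallel by swaps. In this section
\[
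\Gamma=3.1462,\qquad r=s=\frac1{\Gamma-1},\qquad\delta=\frac1m .
\]
We will use the relations
\begin{equation}\label{eq:gamma}
\ln\Gamma\le\Gamma-2,\qquad\frac13<r<\frac12,\qquad1+\frac1r=\Gamma,\qquad\frac1{1-1/\Gamma}=\Gamma r=1+r .
\end{equation}

Each set $A_j$ has its own grid $\{\Gamma^{i+j/m}:i\in\mathbb Z\}$. For $t>0$, let $\lfloor t\rfloor_j$ be the largest point of this grid that is at most $t$. An element $c$ inserted into $A_j$ receives the \emph{price} $\tau(c)=\lfloor w(c)\rfloor_j$ and the mass $\delta\tau(c)/w(c)\le\delta$. We say that $A_j$ \emph{blocks} an element $e$ with estimate $\hat w(e)>0$ if $e$ is spanned by $\{c\in A_j:\tau(c)\ge\lfloor\hat w(e)\rfloor_j\}$.

Algorithm~\ref{alg:stream} rejects an element if its estimate is not positive or if all $m$ sets block it. The other elements wait in a buffer $B$, and when the buffer is full, a random one is inserted. Each element is inserted at most once, which keeps its mass small. An evicted element need not be blocked by all the sets, so we also keep an archive $Z$ of the most expensive elements ever inserted.

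\begin{algorithm}[ht]
\caption{Streaming Phase I}\label{alg:stream}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $\eps$ and $d$
\STATE $b\gets\lfloor d/\eps\rfloor+1$, \ $L\gets\lceil\log_\Gamma(1/\eps)\rceil+1$, \ $x\gets0$; \ $V_d,B,Z,A_1,\dots,A_m\gets\emptyset$
\FOR{each element of the stream}
  \STATE Add it to $V_d$; \textbf{if} $|V_d|\le d$ \textbf{then} go to the next element
  \STATE Move an element of least singleton value from $V_d$ to $B$
  \FOR{each $e\in B$}
    \STATE Estimate $\partial_eF(x)$ by $\hat w(e)$
    \STATE \textbf{if} $\hat w(e)\le0$ or every $A_j$ blocks $e$ \textbf{then} remove $e$ from $B$ \quad($e$ is \emph{rejected})
    \STATE \textbf{else} let $j(e)$ be the first $j$ such that $A_j$ does not block $e$, and set $\tau(e)\gets\lfloor\hat w(e)\rfloor_{j(e)}$
  \ENDFOR
  \IF{$|B|=b$}
    \STATE Remove one element $c$ from $B$, chosen with probability proportional to $1/\tau(c)$
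    \STATE Add $c$ to $A_{j(c)}$ and to $Z$; set $w(c)\gets\hat w(c)$ and $x_c\gets\delta\tau(c)/w(c)$
    \STATE \textbf{if} $A_{j(c)}$ contains a circuit \textbf{then} remove its cheapest element $c'$ from $A_{j(c)}$ and set $x_{c'}\gets0$
    \STATE \textbf{if} $|Z|>km(L+1)$ \textbf{then} remove a cheapest element from $Z$
  \ENDIF
\ENDFOR
\RETURN $W=V_d\cup B\cup Z\cup\bigcup_jA_j$, together with $w$, $x$ and $\bar x=x$ on $W$
\end{algorithmic}
\end{algorithm}

For the analysis, let $C$ be the set of all elements ever inserted, and let $a$ be the vector of their masses. Put $\Phi=\ip wa=\delta\,\tau(C)$ and $\Phi_D=\delta\,\tau(C\cap D)$. We first collect the properties of the prices.

\begin{lemma}\label{lem:prices}
The following statements hold, where (ii) and (iii) refer to the end of the stream.
\begin{itemize}
\item[(i)] For all $j$ and $t$, the span of $\{c\in A_j:\tau(c)\ge t\}$ never shrinks.
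\item[(ii)] $\Phi\le(1+r)\,\delta\sum_j\tau(A_j)$.
\item[(iii)] Every $c\in C\setminus Z$ has $w(c)\le\eps\Phi/k$.
\item[(iv)] $\E{\Phi_D}\le\eps\,\E{\Phi}$.
\end{itemize}
\end{lemma}
\begin{proof}
An evicted element is spanned by the rest of its circuit, whose prices are at least its own. This proves (i).

Suppose that inserting $c$ into $A_j$ creates a circuit. Since $A_j$ did not block $c$, the circuit contains an element cheaper than $c$. All prices in $A_j$ lie on one grid, so the evicted element has price at most $\tau(c)/\Gamma$. Summing over all insertions gives $\sum_j\tau(A_j)\ge(1-1/\Gamma)\tau(C)$, which is (ii).

Inserting an element of price $t$ into $A_j$ increases the rank of $\{c\in A_j:\tau(c)\ge t\}$ by one. By (i), this happens at most $k$ times for each pair $(j,t)$. Now let $c\in C\setminus Z$. Then $Z$ has $km(L+1)$ elements, all of price at least $\tau(c)$. The interval $[\tau(c),\Gamma^L\tau(c))$ contains $L$ points of each grid, so it accounts for at most $kmL$ of these elements. At least $km$ others have price at least $\Gamma^L\tau(c)\ge\Gamma^{L-1}w(c)\ge w(c)/\eps$. Hence $\Phi\ge kw(c)/\eps$, which is (iii).

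For (iv), condition on the history up to a random choice from the buffer, and let $\nu=\sum_{e\in B}1/\tau(e)$. The chosen element $c$ has expected price $b/\nu$, and its expected contribution to $\tau(C\cap D)$ is $|B\cap D|/\nu\le\eps b/\nu$. Sum over the stream.
\end{proof}

\begin{theorem}\label{thm:stream}
Algorithm~\ref{alg:stream}, followed by Algorithm~\ref{alg:two} with case (a) of Lemma~\ref{lem:compare}, is a polynomial-time single-pass $(3.263+O(\eps))$-approximation for deletion robust non-monotone submodular maximization over a matroid. Its memory and summary size are $O(\frac k\eps\log\frac1\eps+\frac d\eps)$.
\end{theorem}
\begin{proof}
The algorithm holds $O(d+b+kmL)$ elements, with a constant number of values for each, and makes at most $b$ estimates per arrival. This gives the bounds on space and time.

Every element of $O_2$ either was rejected or belongs to $C\setminus Z$. For a rejected $o\in O_2$, let $u(o)$ be the positive part of its last estimate. For the other elements of $O_2$, let $u(o)=0$. If $u(o)>0$, then every $A_j$ blocked $o$. By Lemma~\ref{lem:prices}(i), at the end $o$ is still spanned by the elements of $A_j$ of price at least $\lfloor u(o)\rfloor_j$. With the convention $\lfloor0\rfloor_j=0$, Lemma~\ref{lem:exchange} gives sets $P_j\subseteq A_j\setminus O_1$ with
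\begin{equation}\label{eq:ssplit}
P_j\cup O_1\in\cM\qquad\text{and}\qquad\tau(P_j)\ge\sum_{o\in O_2}\lfloor u(o)\rfloor_j .
\end{equation}
Let $Q_j=A_j\setminus P_j$, and put $p=\delta\sum_j\tau(P_j)$ and $q=\delta\sum_j\tau(Q_j)$. By Lemma~\ref{lem:prices}(ii),
\begin{equation}\label{eq:pq}
\ip wx=p+q\le\Phi\le(1+r)(p+q).
\end{equation}

\begin{lemma}\label{lem:lost}
It holds that $\sum_{o\in O_2}(\partial_oF(a))^+\le(\Gamma-1-r)p+5\eps\Phi+\xi$.
\end{lemma}
\begin{proof}
The vector $a$ dominates the vector $x$ at all times. So $(\partial_oF(a))^+$ is at most $u(o)+\xi_o$ if $o$ was rejected, and at most $w(o)+\xi_o$ if $o\in C\setminus Z$. By Lemma~\ref{lem:prices}(iii) and $|O_2|\le k$, the sum is at most $u(O_2)+\eps\Phi+\xi$.

For $t>0$, the numbers $\lfloor t\rfloor_1,\dots,\lfloor t\rfloor_m$ are the $m$ largest integer powers of $\Gamma^{1/m}$ that are at most $t$. Therefore
\[
\frac1m\sum_{j=1}^m\lfloor t\rfloor_j\ge\frac tm\sum_{i=1}^m\Gamma^{-i/m}\ge t\,\Gamma^{-1/m}\int_0^1\Gamma^{-\theta}\,d\theta=\frac{t}{\Gamma^{1/m}(1+r)\ln\Gamma}.
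\]
Average \eqref{eq:ssplit} over $j$. Using $\Gamma^{1/m}\le1+(\Gamma-1)\eps$ and \eqref{eq:gamma}, we get
\[
u(O_2)\le\big(1+(\Gamma-1)\eps\big)(1+r)(\Gamma-2)\,p=(\Gamma-1-r)p+\eps\,\Gamma(\Gamma-2)\,p .
\]
The last term is at most $4\eps\Phi$.
\end{proof}

We now check the conditions of Lemma~\ref{lem:two}. Let $0\le y\le x$. Since $\bar x=x\le a$, we have $\ell(y)=\Gamma\ip wy$ and $\ip w{(a-y)^+}=\Phi-\ip wy$. The two parts of Lemma~\ref{lem:weights}, together with Lemma~\ref{lem:lost}, give
\[
F(y\vee\one_{O_1})+\tfrac1rF(y)\ge(1-2\eps)\opt-\Phi-(\Gamma-1-r)p-5\eps\Phi-5\xi+\ell(y).
\]
By \eqref{eq:pq}, condition \eqref{eq:cond1} therefore holds with
\[
\mu=(1-2\eps)\opt-\Gamma p-(1+r)q-5\eps\Phi-5\xi .
\]
Let $y^\circ$ equal $x$ on the sets $P_j$, equal $(1-r)x$ on the sets $Q_j$, and vanish elsewhere. Condition \eqref{eq:cond2} holds because
\[
y^\circ+r\one_{O_1}\le\frac1m\sum_j\big(r\one_{P_j\cup O_1}+(1-r)\one_{A_j}\big)\in\cP .
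\]
Since $1-r\ge r$ and $\Gamma r=1+r$, we have $\ell(y^\circ)=\Gamma p+\Gamma(1-r)q\ge\Gamma p+(1+r)q$. The terms in $p$ and $q$ thus cancel in Lemma~\ref{lem:two}, and
\begin{equation}\label{eq:final}
\kappa\,\E{f(S)\mid\text{Phase I}}\ge(1-3\eps)\opt-\Gamma\Phi_D-5\eps\Phi-5\xi .
\end{equation}

It remains to bound $\E\Phi$, which is finite because $w(c)\le f(\{c\})$. We have $x\le\frac1m\sum_j\one_{A_j}$, so $x\in\cP$. Lemmas~\ref{lem:weights}(i) and~\ref{lem:round}, applied to the restriction of $x$ to $V\setminus D$, give $p+q-\Phi_D\le\opt+\xi$. By \eqref{eq:pq}, it follows that $\Phi\le\frac32(\opt+\xi+\Phi_D)$. Together with \eqref{eq:xi} and Lemma~\ref{lem:prices}(iv), this yields $\E\Phi\le2\,\opt$ and $\E{\Phi_D}\le2\eps\,\opt$. Taking expectations in \eqref{eq:final}, we obtain
\[
\kappa\,\E{f(S)}\ge(1-25\eps)\opt .
\]
In case (a), $\kappa=\Gamma+\frac1{4(\Gamma-1)}<3.263$.
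\end{proof}

\begin{corollary}\label{cor:stream-mon}
For monotone objectives there is a polynomial-time single-pass $(3.147+O(\eps))$-approximation with memory and summary size $O(\frac k\eps\log\frac1\eps+\frac d\eps)$.
\end{corollary}
\begin{proof}
Since $s=r\ge\ln(1+r)$, Phase II may use case (b). The proof above is unchanged, and now $\kappa=1+1/r=\Gamma$.
\end{proof}

Non-monotonicity affects the factors only through the search in Phase II, as the last corollary shows.

\begin{corollary}\label{cor:exact}
If Phase II may search $W\setminus D$ exhaustively, then the guarantees of Corollaries~\ref{cor:cent-mon} and~\ref{cor:stream-mon}, apart from the running time, hold for non-monotone objectives as well.
\end{corollary}
\begin{proof}
In the setting of Lemma~\ref{lem:two}, let $\theta=r/(1+r)$. For the parameters of both corollaries we have $\theta\le s$, so $y^*\oplus\theta\one_{O_1}$ lies in $\cP$, and it is supported on $W\setminus D$. Concavity along non-negative directions and \eqref{eq:cond1} give
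\[
\Big(1+\frac1r\Big)F(y^*\oplus\theta\one_{O_1})\ge F(y^*\vee\one_{O_1})+\frac1rF(y^*)\ge\mu+\ell(y^*).
\]
By Lemma~\ref{lem:round}, the best independent subset of $W\setminus D$ satisfies the conclusion of Lemma~\ref{lem:two} with $\kappa=1+1/r$. No other step of the two proofs uses monotonicity.
\end{proof}

\section{Conclusion and Future Work}

Summaries of size $O(k+d)$ suffice to come close to the guarantees available without deletions. On a stream, our factors $3.147$ and $3.263$ are within $4\%$ of the lower bound $3.139$. We have not determined the optimal centralized factors. In polynomial time, the known lower bounds for $d=0$ and our algorithms place them between $2.125$ and $2.429$ in general, and between $e/(e-1)$ and $2$ for monotone objectives. It is also open whether the streaming factor $3.147$ can be reached in polynomial time for non-monotone objectives, and whether similar guarantees hold against an adversary who sees the summary.

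\begin{thebibliography}{99}\small

\bibitem[Aggarwal and Du(2026)]{AD26}
V.~Aggarwal and D.~Du. A $(2\sqrt3-3)$-approximation for online and offline non-monotone DR-submodular maximization. arXiv:2610.21072, 2026.

\bibitem[Aggarwal and Lu(2026a)]{AL26a}
V.~Aggarwal and Y.~Lu. Online non-monotone DR-submodular maximization beyond $1/e$ with feasible gradient queries. arXiv:2609.02145, 2026.

\bibitem[Aggarwal and Lu(2026b)]{AL26b}
V.~Aggarwal and Y.~Lu. Geometry-dependent online and offline approximation for non-monotone DR-submodular maximization. arXiv:2610.00545, 2026.

\bibitem[Alaluf et~al.(2020)]{AEFNS20}
N.~Alaluf, A.~Ene, M.~Feldman, H.~L. Nguyen, and A.~Suh. Optimal streaming algorithms for submodular maximization with cardinality constraints. In \emph{ICALP}, 2020.

\bibitem[Buchbinder and Feldman(2024)]{BF24}
N.~Buchbinder and M.~Feldman. Constrained submodular maximization via new bounds for DR-submodular functions. In \emph{STOC}, 2024.

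\bibitem[Buchbinder et~al.(2014)]{BFNS14}
N.~Buchbinder, M.~Feldman, J.~Naor, and R.~Schwartz. Submodular maximization with cardinality constraints. In \emph{SODA}, 2014.

\bibitem[Buchbinder et~al.(2015)]{BFNS15}
N.~Buchbinder, M.~Feldman, J.~Naor, and R.~Schwartz. A tight linear time $(1/2)$-approximation for unconstrained submodular maximization. \emph{SIAM J. Comput.}, 44(5), 2015.

\bibitem[C\u{a}linescu et~al.(2011)]{CCPV11}
G.~C\u{a}linescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.}, 40(6), 2011.

\bibitem[Chakrabarti and Kale(2015)]{CK15}
A.~Chakrabarti and S.~Kale. Submodular maximization meets streaming: matchings, matroids, and more. \emph{Math. Program.}, 154, 2015.

\bibitem[Chan et~al.(2017)]{CHJKT17}
T.-H.~H. Chan, Z.~Huang, S.~H.-C. Jiang, N.~Kang, and Z.~G. Tang. Online submodular maximization with free disposal: randomization beats $1/4$ for partition matroids. In \emph{SODA}, 2017.

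\bibitem[Cunningham(1984)]{C84}
W.~H. Cunningham. Testing membership in matroid polyhedra. \emph{J. Combin. Theory Ser. B}, 36(2), 1984.

\bibitem[D\"utting et~al.(2022)]{DFLNZ22}
P.~D\"utting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard, and M.~Zadimoghaddam. Deletion robust submodular maximization over matroids. In \emph{ICML}, 2022.

\bibitem[D\"utting et~al.(2025)]{DFLNZ25}
P.~D\"utting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard, and M.~Zadimoghaddam. Deletion robust non-monotone submodular maximization over matroids. \emph{J. Mach. Learn. Res.}, 26(66):1--28, 2025. Preprint arXiv:2208.07582, 2022.

\bibitem[Feldman and Kuhnle(2026)]{FK26}
M.~Feldman and A.~Kuhnle. Stronger hardness for submodular maximization subject to a matroid constraint. arXiv:2610.07387, 2026.

\bibitem[Feldman et~al.(2022)]{FLNSZ22}
M.~Feldman, P.~Liu, A.~Norouzi-Fard, O.~Svensson, and R.~Zenklusen. Streaming submodular maximization under matroid constraints. In \emph{ICALP}, 2022. arXiv:2107.07183.

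\bibitem[Feldman et~al.(2023)]{FNSZ23}
M.~Feldman, A.~Norouzi-Fard, O.~Svensson, and R.~Zenklusen. The one-way communication complexity of submodular maximization with applications to streaming and robustness. \emph{J. ACM}, 70(4), 2023.

\bibitem[Filmus and Ward(2014)]{FW14}
Y.~Filmus and J.~Ward. Monotone submodular maximization over a matroid via non-oblivious local search. \emph{SIAM J. Comput.}, 43(2), 2014.

\bibitem[Fu et~al.(2026)]{FZT26}
S.~Fu, Q.~Zhang, and D.~Tao. A sharp barrier of consistent submodular maximization: any improvement over $2-\sqrt2$ entails exponential queries or linear recourse. arXiv:2609.09986, 2026.

\bibitem[Gr\"otschel et~al.(1988)]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem[Hajiaghayi et~al.(2026)]{HMM26}
M.~Hajiaghayi, D.~Mittal, and M.~Monemizadeh. Near-optimal streaming submodular maximization over matroids. arXiv:2612.11684, 2026.

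\bibitem[Kazemi et~al.(2018)]{KZK18}
E.~Kazemi, M.~Zadimoghaddam, and A.~Karbasi. Scalable deletion-robust submodular maximization: data summarization with privacy and fairness constraints. In \emph{ICML}, 2018.

\bibitem[Mirzasoleiman et~al.(2017)]{MKK17}
B.~Mirzasoleiman, A.~Karbasi, and A.~Krause. Deletion-robust submodular maximization: data summarization with ``the right to be forgotten''. In \emph{ICML}, 2017.

\bibitem[Mitrovi\'c et~al.(2017)]{MBNTC17}
S.~Mitrovi\'c, I.~Bogunovic, A.~Norouzi-Fard, J.~Tarnawski, and V.~Cevher. Streaming robust submodular maximization: a partitioned thresholding approach. In \emph{NeurIPS}, 2017.

\bibitem[Pedramfar and Aggarwal(2024)]{PA24}
M.~Pedramfar and V.~Aggarwal. From linear to linearizable optimization: a novel framework with applications to stationary and non-stationary DR-submodular optimization. In \emph{NeurIPS}, 2024.

\bibitem[Sviridenko et~al.(2017)]{SVW17}
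M.~Sviridenko, J.~Vondr\'ak, and J.~Ward. Optimal approximation for submodular and supermodular optimization with bounded curvature. \emph{Math. Oper. Res.}, 42(4), 2017.

\bibitem[Vondr\'ak(2013)]{V13}
J.~Vondr\'ak. Symmetry and approximability of submodular maximization problems. \emph{SIAM J. Comput.}, 42(1), 2013.

\bibitem[Zhang et~al.(2022a)]{ZTG22}
G.~Zhang, N.~Tatti, and A.~Gionis. Coresets remembered and items forgotten: submodular maximization with deletions. In \emph{ICDM}, 2022. arXiv:2203.01241.

\bibitem[Zhang et~al.(2022b)]{ZDCHY22}
Q.~Zhang, Z.~Deng, Z.~Chen, H.~Hu, and Y.~Yang. Stochastic continuous submodular maximization: boosting via non-oblivious function. In \emph{ICML}, 2022.

\bibitem[Zinkevich(2003)]{Z03}
M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.

\end{thebibliography}
\end{document}
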